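\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\St}{{\mathcal St}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LS}{L_{\rm St}}
\newcommand{\LM}{L_{\rm MST}}
\newcommand{\bS}{\beta_{\rm St}}
\newcommand{\bM}{\beta_{\rm MST}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{The Steiner ratio of random points tends to $\sqrt3/2$ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Steiner tree for a finite set $\A\subset\R^d$ is a shortest connected set containing $\A$. If $\A$ consists of $n$ independent uniform points of the unit cube, the length of this tree is asymptotic to $\bS(d)\,n^{1-1/d}$. The analogous constants for spanning trees, matchings and travelling salesman tours were determined for $d\to\infty$ in the early 1990s. We determine the Steiner constant:
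\[
\bS(d)=\sqrt{\frac{3d}{8\pi e}}\,\Bigl(1+o\Bigl(\frac{\log d}{d}\Bigr)\Bigr).
\]
Consequently, the limiting ratio of the Steiner tree to the minimum spanning tree of a random input tends to the Gilbert--Pollak value $\sqrt3/2$ as $d\to\infty$, and it does so from below.

We also describe the optimal tree. Almost all terminals are leaves, and almost all edges have nearly one of two explicit lengths.

Behind these results there is a sharp inequality between the volume of a simplex and the length of a Steiner tree for its vertices. Its equality cases give, for every full topology, an explicit input whose unique Steiner tree has this topology.
\end{abstract}

\section{Introduction}

Given a finite set $\A\subset\R^d$ of \emph{terminals}, the Euclidean Steiner problem asks for a shortest connected set $\St\supset\A$. We call $\St$ a \emph{Steiner tree} and write $\LS(\A)$ for its length. We write $\LM(\A)$ for the length of a minimum spanning tree, in which only segments between terminals are allowed. For the history of the problem see~\cite{history}.

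Few families of Steiner trees are known explicitly. Examples are the trees for ladders~\cite{CG78}, for regular polygons~\cite{DHW} and for some self-similar sets~\cite{CT,PS}. Cherkashin, Paolini and Teplitskaya~\cite{CPT} solved the problem for geometric progressions on the sides of a narrow angle, looking for large trees that do not decompose into smaller ones. They pointed out that the known series of explicit solutions were planar, and asked for results in space. Fleischmann et al.~\cite{simplex} stress the same lack of examples in high dimension, where the problem is hard even to approximate~\cite{Bartlmae}.

The classical way to estimate $\LS$ is through the \emph{Steiner ratio} $\LS(\A)/\LM(\A)$. Gilbert and Pollak~\cite{GP} conjectured that in the plane it is at least $\sqrt3/2$, its value for an equilateral triangle; see~\cite{Ke} for recent work. In every dimension it is at least $1/\sqrt3$~\cite{GH}. For regular simplices of growing dimension, Chung and Gilbert~\cite{CGil} built trees whose ratio tends to $\sqrt3/(4-\sqrt2)\approx0.67$.

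This paper is about typical inputs. By the theorem of Beardwood, Halton and Hammersley~\cite{BHH} and its extensions~\cite{Steele81,Steele88,RY}, the optimal tour, spanning tree, matching and Steiner tree for $n$ uniform points of $[0,1]^d$ have length asymptotic to $\beta(d)n^{1-1/d}$, each with its own constant. Several such constants are separated in~\cite{FP}. Bertsimas and van Ryzin~\cite{BvR} proved that $\bM(d)\sim\sqrt{d/(2\pi e)}$ as $d\to\infty$, and that the matching constant is asymptotically half of this. Rhee~\cite{Rhee} proved that the constant for tours is also asymptotic to $\sqrt{d/(2\pi e)}$. In these three problems the answer is given by the obvious lower bound: no edge is shorter than the distance from its endpoint to the nearest neighbour.

This bound fails for Steiner trees, because branching points can be placed anywhere. To our knowledge, $\bS(d)$ was known for large $d$ only up to a constant factor, through the comparison with $\bM(d)$. The value of $\bS(d)$ and bounds on the Steiner ratio of a random input are among the open problems collected by Teplitskaya~\cite{Tep}. We answer both questions in high dimension.

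\paragraph{Our setup.}
Let $d\ge2$, let $X_1,X_2,\dots$ be independent uniform points of $[0,1]^d$, and put $\X_n=\{X_1,\dots,X_n\}$. The constants are the almost sure limits
\[
\bS(d)=\lim_{n\to\infty}\frac{\LS(\X_n)}{n^{1-1/d}},\qquad
\bM(d)=\lim_{n\to\infty}\frac{\LM(\X_n)}{n^{1-1/d}}.
\]
Our unit of length is
\[
\rho=\rho(n,d):=\sqrt{\frac d{2\pi e}}\;n^{-1/d}.
\]
For large $d$ it is close to the typical distance between nearest neighbours. Here is the main result.

\begin{theorem}\label{th:main}
As $d\to\infty$,
\[
\bS(d)=\frac{\sqrt3}2\sqrt{\frac d{2\pi e}}\,\Bigl(1+o\Bigl(\frac{\log d}d\Bigr)\Bigr)
\qquad\text{and}\qquad
\frac{\bS(d)}{\bM(d)}=\frac{\sqrt3}2\Bigl(1-\bigl(1+o(1)\bigr)\frac{\log d}{2d}\Bigr).
\]
\end{theorem}

The ratio does not depend on the distribution of the points (see Theorem~\ref{th:BHH}), so we get the following.

\begin{corollary}\label{cor:ratio}
For every compactly supported probability density on $\R^d$, the Steiner ratio of $n$ independent points with this density converges almost surely to a number that depends only on $d$. This number is less than $\sqrt3/2$ for all large $d$ and tends to $\sqrt3/2$ as $d\to\infty$.
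\end{corollary}

The proof also shows what the tree looks like. Call an edge $e$ of a tree \emph{outer} if it ends at a leaf and \emph{inner} otherwise, and put
\[
t^*_e=\frac1{\sqrt3}\quad\text{for outer edges},\qquad t^*_e=\frac1{2\sqrt3}\quad\text{for inner edges}.
\]

\begin{theorem}\label{th:structure}
There is a function $\varepsilon(d)=o(\frac{\log d}d)$ with the following property. For every $d\ge2$, almost surely, for all large $n$ and every Steiner tree $\St$ for $\X_n$:
\begin{itemize}
\item[(i)] all but at most $\varepsilon(d)n$ terminals are leaves of $\St$;
\item[(ii)] the lengths $|e|$ of the edges of $\St$ satisfy $\sum_e\bigl(\sqrt{|e|/\rho}-\sqrt{t^*_e}\bigr)^2\le\varepsilon(d)n$.
\end{itemize}
\end{theorem}

Cutting a Steiner tree at the terminals that are not leaves decomposes it into \emph{full components}. By (i) there are at most $1+2\varepsilon(d)n$ of them, so for large $d$ their average size exceeds $d/\log d$. Thus in high dimension a typical Steiner tree is made of large indecomposable pieces.

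The numbers $t_e^*$ come from a deterministic extremal problem. A \emph{full topology} is an abstract tree with labelled leaves in which all other vertices have degree three. We denote by $h_{ij}$ the number of edges on the path between its leaves $i$ and $j$.

\begin{theorem}\label{th:volume}
Let $k\ge2$.
\begin{itemize}
\item[(i)] Every set $\A$ of $k+1$ points in a Euclidean space satisfies
\begin{equation}\label{eq:volume}
\LS(\A)\ge k\Bigl(\frac{\sqrt3}2\Bigr)^{1-1/k}\bigl(k!\,\vol_k(\conv\A)\bigr)^{1/k}.
\end{equation}
\item[(ii)] For every full topology $T$ with leaves $0,\dots,k$ there is a set $\A_T=\{p_0,\dots,p_k\}\subset\R^k$ with
\begin{equation}\label{eq:distances}
|p_i-p_j|^2=\frac{h_{ij}+2}4\qquad(i\ne j).
\end{equation}
Equality holds in~\eqref{eq:volume} if and only if $\A$ is similar to one of the sets $\A_T$.
\item[(iii)] The Steiner tree for $\A_T$ is unique. It has topology $T$, edge lengths $t^*_e$ and total length $k\sqrt3/2$.
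\end{itemize}
\end{theorem}

For $k=2$, inequality~\eqref{eq:volume} is a classical inequality for triangles. For convex hulls of arbitrary connected sets see Tilli~\cite{Tilli}.

The planar binary trees of~\cite{CT,PS} contain Steiner trees of all finite topologies, and their edges shrink quickly from one generation to the next. In Hilbert space the edges do not have to shrink at all.

\begin{corollary}\label{cor:universal}
Build a binary tree $\Sigma\subset\ell^2$ starting from a unit segment. Whenever a segment with unit direction $a$ ends at a vertex $v$, attach at $v$ two unit segments with directions $\frac12a\pm\frac{\sqrt3}2e_v$. Here the vectors $e_v$ and the first direction form an orthonormal system. Then every finite subtree of $\Sigma$ is the unique Steiner tree for the set of its vertices of degree less than three.
\end{corollary}

\begin{remark}
The constant $\sqrt3/2$ arises as follows. If $q$ is equidistant from $a$ and $b$ and not too close to their midpoint $m$, then $\LS(\{a,b,q\})=\frac{\sqrt3}2|a-b|+|q-m|$. So we may expect that two points can be replaced by their midpoint at $\sqrt3/2$ times the price of the segment between them. In high dimension the distance to the nearest neighbour hardly changes as points are removed, so almost all of the $n-1$ replacements cost about $\frac{\sqrt3}2\rho$. The proofs make this precise and show that no other tree does better.
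\end{remark}

\paragraph{Structure of the paper.}
Section~\ref{sec:basics} fixes the notation and recalls standard facts. In Section~\ref{sec:lemmas} we express the length of a tree in coordinates that preserve volume. Theorems~\ref{th:main}, \ref{th:structure} and~\ref{th:volume} are proved in Sections~\ref{sec:main}, \ref{sec:structure} and~\ref{sec:volume}. Section~\ref{sec:open} lists open questions, and the Appendix proves two known estimates.

\section{Notation and basics}\label{sec:basics}

\subsection{Notation}

The letters $c,C$ denote positive absolute constants, which may change from line to line. The constants $c_K,C_K$ and those in $O_K(\cdot)$ depend only on $K$. We write $\omega_d$ for the volume of the unit ball of $\R^d$, $\TT^d=\R^d/\mathbb Z^d$ for the torus, and $\mathbb N=\{1,2,\dots\}$.

\subsection{Topologies and immersions}\label{sec:top}

Let $T$ be a full topology with leaves $0,\dots,k$, where $k\ge2$. It has $2k-1$ edges and a set $V$ of $k-1$ vertices of degree three. There are $(2k-3)!!\le(2k)^k$ such topologies. Note that
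\begin{equation}\label{eq:sumstar}
\sum_et^*_e=\frac{k+1}{\sqrt3}+\frac{k-2}{2\sqrt3}=\frac{\sqrt3}2k.
\end{equation}
Given points $p_0,\dots,p_k\in\R^d$, an \emph{immersion} of $T$ is a map $\varphi$ from its vertices to $\R^d$ that sends each leaf $i$ to $p_i$. An edge $e$ becomes a segment of length $|e|\ge0$, and $\ell(\varphi)=\sum_e|e|$.

A Steiner tree is a finite tree with straight edges and lies in the convex hull of the terminals. The terminals have degree at most three and the other vertices have degree three~\cite{GP}. It can be regarded as an immersion of a full topology: replace each terminal of degree two or three by one or two vertices of degree three and a leaf, all joined by edges of length zero. The old edges keep their type, outer or inner. Hence $\LS$ is the minimum of $\ell(\varphi)$ over all immersions of full topologies.

\subsection{Random inputs}

\begin{theorem}[\cite{Steele81,Steele88,RY}]\label{th:BHH}
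For $d\ge2$ there are positive constants $\bS(d)$, $\bM(d)$ with the following property. If $Y_1,Y_2,\dots$ are independent points with a compactly supported density $f$ on $\R^d$, then almost surely
\[
\frac{\LS(\{Y_1,\dots,Y_n\})}{n^{1-1/d}}\to\bS(d)\int f^{1-1/d},\qquad
\frac{\LM(\{Y_1,\dots,Y_n\})}{n^{1-1/d}}\to\bM(d)\int f^{1-1/d}.
\]
\end{theorem}

The next two lemmas are proved in the Appendix. The second is a form of the result of~\cite{BvR}.

\begin{lemma}\label{lm:grid}
For every $q\in\mathbb N$, any $M$ points of $[0,1]^d$ lie in a connected set of length at most $q^{d-1}+M\sqrt d/(2q)$.
\end{lemma}

Since $\LM\le2\LS$, the choice $q=\lceil n^{1/d}\rceil$ shows that the ratios in Theorem~\ref{th:BHH} are bounded. So their expectations converge to the same limits.

\begin{lemma}\label{lm:MST}
$\bM(d)=\sqrt{\frac d{2\pi e}}\bigl(1+\frac{\log d}{2d}+O(\frac1d)\bigr)$.
\end{lemma}

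\subsection{Marton's coupling}

\begin{theorem}[Marton~\cite{Marton}; see {\cite[Chapter~8]{BLM}}]\label{th:Marton}
Let $F$ be a probability density on $(\TT^d)^N$. There is a coupling of a uniform $Y\in(\TT^d)^N$ and a vector $\widehat Y$ with density $F$ such that
\[
\EE\,\#\{i\colon Y_i\ne\widehat Y_i\}\le\Bigl(\frac N2\int F\log F\Bigr)^{1/2}.
\]
\end{theorem}

\section{Preliminary lemmas}\label{sec:lemmas}

Fix a full topology $T$, points $p_0,\dots,p_k$ and positive \emph{weights} $t=(t_e)$ on the edges. The \emph{energy} of an immersion is $\sum_e|e|^2/t_e$. Replacing length by such an energy is the basis of Smith's numerical method~\cite{Smith}. We minimize the energy by the series and parallel rules for resistances. The vectors $\Delta_v$ that appear are known in phylogenetics as Felsenstein's contrasts~\cite{Fels}.

Root $T$ at the leaf $0$ and let $o$ be the neighbour of the root. For a vertex $u\ne0$ let $t_u$ be the weight of the edge from $u$ to its parent. We define numbers $z_u$ and $x_u=t_u+z_u$ and points $m_u$ recursively. For a leaf $u\neq0$ put $z_u=0$ and $m_u=p_u$. For $v\in V$ with children $v',v''$ put
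\[
s_v=x_{v'}+x_{v''},\qquad y_v=x_{v'}-x_{v''},\qquad z_v=\frac{x_{v'}x_{v''}}{s_v},\qquad
m_v=\frac{x_{v''}m_{v'}+x_{v'}m_{v''}}{s_v},\qquad \Delta_v=m_{v'}-m_{v''}.
\]
Finally, put $s_0=x_o$, $\Delta_0=m_o-p_0$ and $V_0=V\cup\{0\}$. The set $V_0$ has $k$ elements.

For $t=t^*$, induction from the leaves gives
\begin{equation}\label{eq:star}
x_u=\frac1{\sqrt3}\quad(u\ne0,o),\qquad z_v=\frac1{2\sqrt3},\quad s_v=\frac2{\sqrt3},\quad m_v=\frac{m_{v'}+m_{v''}}2\quad(v\in V),\qquad s_0=\frac{\sqrt3}2.
\end{equation}

\begin{lemma}\label{lm:reduction}
The following statements hold for all positive weights.
\begin{itemize}
\item[(i)] The minimal energy of an immersion is $\sum_{v\in V_0}|\Delta_v|^2/s_v$. The minimizer is unique: if the parent of $v\in V$ is placed at $q$, then $v$ is placed at $(t_vm_v+z_vq)/x_v$.
\item[(ii)] $\displaystyle\sum_et_e=s_0+\sum_{v\in V}\Bigl(\frac34s_v+\frac{y_v^2}{4s_v}\Bigr)$.
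\item[(iii)] The vectors $(\Delta_v)_{v\in V_0}$ are obtained from $(p_i-p_0)_{i=1}^k$ by a $k\times k$ matrix of determinant $\pm1$ that depends only on $T$ and $t$.
\end{itemize}
\end{lemma}

\begin{proof}
For $a,b>0$ and points $w,P,Q$ we have
\begin{equation}\label{eq:square}
\frac{|w-P|^2}a+\frac{|w-Q|^2}b=\frac{|P-Q|^2}{a+b}+\frac{a+b}{ab}\Bigl|w-\frac{bP+aQ}{a+b}\Bigr|^2.
\end{equation}
Consider the edges below a vertex $u$ together with the edge to its parent, and place the parent at $q$. We claim that their minimal energy is $R_u+|q-m_u|^2/x_u$, where $R_u$ is the sum of $|\Delta_v|^2/s_v$ over all $v\in V$ equal to or below $u$. For a leaf this is clear. Let $v\in V$ be placed at $w$. By induction and~\eqref{eq:square}, the minimal energy for this $w$ is
\[
R_{v'}+R_{v''}+\frac{|w-m_{v'}|^2}{x_{v'}}+\frac{|w-m_{v''}|^2}{x_{v''}}+\frac{|w-q|^2}{t_v}
=R_v+\frac{|w-m_v|^2}{z_v}+\frac{|w-q|^2}{t_v}.
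\]
A second use of~\eqref{eq:square} gives the claim and the unique optimal $w$. Taking $u=o$ and $q=p_0$ proves (i).

For (ii), write $\sum_ut_u=\sum_u(x_u-z_u)=s_0+\sum_{v\in V}(s_v-z_v)$ and use $z_v=(s_v^2-y_v^2)/(4s_v)$.

For (iii), the vectors $\Delta_v$ are invariant under translations, so we may assume $p_0=0$. They are obtained from $p_1,\dots,p_k$ by the successive substitutions $(m_{v'},m_{v''})\mapsto(\Delta_v,m_v)$, each of which has determinant one.
\end{proof}

Define
\[
\Phi(t)=\frac12\sum_{v\in V_0}\frac{|\Delta_v|^2}{s_v}+\frac12\sum_et_e.
\]

\begin{lemma}\label{lm:Phi}
Every immersion $\varphi$ satisfies
\begin{equation}\label{eq:Phi}
\Phi(t)\le\ell(\varphi)+\sum_e\frac{(t_e-|e|)^2}{2t_e},
\end{equation}
with equality exactly when $\varphi$ minimizes the energy. In particular, $\LS(\{p_0,\dots,p_k\})\le\Phi(t)$.
\end{lemma}

\begin{proof}
The right-hand side of~\eqref{eq:Phi} equals $\frac12\sum_e(|e|^2/t_e+t_e)$. Apply Lemma~\ref{lm:reduction}(i).
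\end{proof}

We measure the distance from $t$ to $t^*$ in two ways. Let $\chi(b)=b-1-\log b\ge0$ and $b_v=\frac{\sqrt3}2s_v$. Put
\[
D_0=\frac{\chi(b_0)}2,\qquad D_v=\frac{\chi(b_v)}2+\frac{y_v^2}{4\sqrt3\,s_v}\quad(v\in V),\qquad
D(t)=\sum_{v\in V_0}D_v,\qquad H(t)=\sum_e\bigl(\sqrt{t_e}-\sqrt{t_e^*}\bigr)^2.
\]
The quantity $H$ also makes sense when some weights vanish.

\begin{lemma}\label{lm:stability}
There is an absolute constant $c_1>0$ such that $D(t)\ge c_1H(t)-1$.
\end{lemma}

\begin{proof}
Let $\psi(a)=\min(a^2,|a|)$. This function increases with $|a|$ and satisfies $\psi(a+b)\le4\psi(a)+4\psi(b)$. For $a\ge0$ and $a^*\in[\frac14,2]$, the quantities $(\sqrt a-\sqrt{a^*})^2$ and $\psi(a-a^*)$ agree up to absolute factors.

Let $v\in V$. From $\log b\le2(\sqrt b-1)$ we get $\chi(b)\ge(\sqrt b-1)^2$, and so $\psi(s_v-2/\sqrt3)\le CD_v$. Also $\psi(y_v)\le CD_v$. Indeed, if $s_v\le3$ then $\psi(y_v)\le3y_v^2/s_v$, and if $s_v>3$ then $\psi(y_v)\le s_v\le2\psi(s_v-2/\sqrt3)$. The numbers $x_{v'},x_{v''}$ equal $(s_v\pm y_v)/2$, and $z_v$ is a $1$-Lipschitz function of each of them. Therefore
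\[
\psi\Bigl(x_{v'}-\frac1{\sqrt3}\Bigr)+\psi\Bigl(x_{v''}-\frac1{\sqrt3}\Bigr)+\psi\Bigl(z_v-\frac1{2\sqrt3}\Bigr)\le CD_v.
\]
Since $t_u=x_u-z_u$, comparison with~\eqref{eq:star} shows that the edges not containing the root contribute at most $CD(t)$ to $H(t)$. The remaining edge contributes at most $t_o+1\le s_0+1\le C(1+D_0)$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

\subsection{The lower bound}

We take a union bound over all topologies and over a grid of weights. The grid is coarse enough to cost only a constant factor per edge.

\begin{lemma}\label{lm:lower}
Let $k=n-1\ge d$. With probability at least $1-e^{-k}$, every immersion $\varphi$ of every full topology with terminals $\X_n$ satisfies
\[
\frac{\ell(\varphi)}\rho\ge\frac{\sqrt3}2k+c\sum_e\Bigl(\sqrt{|e|/\rho}-\sqrt{t^*_e}\Bigr)^2-\frac{Ck}d.
\]
\end{lemma}

\begin{proof}
Measure lengths in units of $\rho$. Then the terminals $p_0,\dots,p_k$ are independent and have density at most $\frac1n(\frac d{2\pi e})^{d/2}$. Fix $T$ and $t$, and put $\lambda=2d/\sqrt3$. We condition on $p_0$ and pass to the variables $\Delta_v$. By Lemma~\ref{lm:reduction}(iii) this change preserves volume, so Gaussian integration gives
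\[
\EE\,e^{-\lambda\Phi(t)}\le e^{-\frac\lambda2\sum_et_e}\prod_{v\in V_0}\frac1n\Bigl(\frac d{2\pi e}\cdot\frac{2\pi s_v}\lambda\Bigr)^{d/2}
=n^{-k}e^{-\frac\lambda2\sum_et_e}\prod_{v\in V_0}\Bigl(\frac{b_v}e\Bigr)^{d/2}.
\]
By Lemma~\ref{lm:reduction}(ii),
\[
\frac\lambda2\sum_et_e\ge d\sum_{v\in V_0}\frac{b_v}2+d\sum_{v\in V}\frac{y_v^2}{4\sqrt3\,s_v}.
\]
Since $\frac12(\log b-1-b)=-1-\frac12\chi(b)$ and $dk=\lambda\frac{\sqrt3}2k$, we obtain
\begin{equation}\label{eq:moment}
\EE\exp\Bigl(-\lambda\Bigl(\Phi(t)-\frac{\sqrt3}2k\Bigr)\Bigr)\le n^{-k}e^{-dD(t)}\le n^{-k}e^{d}e^{-c_1dH(t)},
\end{equation}
where the last step is Lemma~\ref{lm:stability}.

Let $\mathcal G$ be the set of weights with $\sqrt{d\,t_e}\in\mathbb N$ for all $e$. The sum $\sum_{j\in\mathbb Z}e^{-c_1(j-a)^2/2}$ is bounded uniformly in $a\in\R$, so $\sum_{t\in\mathcal G}e^{-c_1dH(t)/2}\le C^{k}$. There are at most $(2n)^k$ topologies, and $e^d\le e^k$. Hence~\eqref{eq:moment} gives
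\[
\EE\sum_T\sum_{t\in\mathcal G}\exp\Bigl(-\lambda\Bigl(\Phi(t)-\frac{\sqrt3}2k\Bigr)+\frac{c_1d}2H(t)\Bigr)\le C^k.
\]
By Markov's inequality, with probability at least $1-e^{-k}$ no term of this sum exceeds $(eC)^k$. On this event
\begin{equation}\label{eq:allweights}
\Phi(t)\ge\frac{\sqrt3}2k+cH(t)-\frac{Ck}d\qquad\text{for all $T$ and all $t\in\mathcal G$.}
\end{equation}

Given an immersion $\varphi$, choose $t\in\mathcal G$ with $0\le\sqrt{t_e}-\sqrt{|e|}\le d^{-1/2}$ for all $e$. Then
\[
\frac{(t_e-|e|)^2}{2t_e}\le2\bigl(\sqrt{t_e}-\sqrt{|e|}\bigr)^2\le\frac2d,
\]
so $\Phi(t)\le\ell(\varphi)+4k/d$ by Lemma~\ref{lm:Phi}. Moreover, $\sum_e(\sqrt{|e|}-\sqrt{t_e^*})^2\le2H(t)+4k/d$. Now~\eqref{eq:allweights} proves the lemma.
\end{proof}

Letting $n\to\infty$ we get
\begin{equation}\label{eq:lower}
\bS(d)\ge\frac{\sqrt3}2\sqrt{\frac d{2\pi e}}\Bigl(1-\frac Cd\Bigr).
\end{equation}

\subsection{The upper bound}

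A \emph{merging tree} is a rooted tree whose vertices are points of $\R^d$, such that every vertex that is not a leaf has two children and is their midpoint. The difference of the two children is called a \emph{step}. A single point is a merging tree without steps.

\begin{lemma}\label{lm:merging}
If a merging tree has steps $Z_1,\dots,Z_j$, then for every $r>0$ its leaves can be connected by a tree with straight edges of total length at most
\[
\frac{\sqrt3}4\Bigl(\frac1r\sum_{i=1}^j|Z_i|^2+(j+1)r\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume $j\ge1$. Attach a new leaf $0$ to the root and let $p_0$ coincide with the root. This gives a full topology with $k=j+1$. Take $t=rt^*$. By~\eqref{eq:star} the points $m_u$ are the vertices of the merging tree. So $\Delta_0=0$, and the other $\Delta_v$ are the steps up to sign. By~\eqref{eq:sumstar} and~\eqref{eq:star} the stated bound equals $\Phi(t)$, and Lemma~\ref{lm:Phi} applies.
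\end{proof}

Merging close pairs one at a time would give the leading term of $\bS(d)$. To get the stated error term we merge $K$ points at once. The first $K-2$ steps are made slightly longer than necessary, which leaves enough freedom to make the last one short. For the rest of this section $K\ge3$ is fixed, and
\[
\sigma_N=(2\pi e)^{-1/2}\,N^{-1/d}\,d^{\,3/((K-1)d)}.
\]

\begin{lemma}\label{lm:chain}
Let $d\ge d_0(K)$ and $N\ge N_0(d,K)$. There are random vectors $Z_2,\dots,Z_K\in\R^d$ with
\begin{equation}\label{eq:steps}
\sum_{i=2}^K|Z_i|^2\le(K-1)(d+1)\sigma_N^2
\end{equation}
that have the following property. Let $P_1=Q_1$ be uniform in $\TT^d$ and independent of the $Z_i$, and put
\[
P_i=Q_{i-1}+Z_i,\qquad Q_i=Q_{i-1}+\tfrac12Z_i\qquad(2\le i\le K).
\]
Then for every $S\subset\{1,\dots,K\}$ with $|S|\ge2$, the density of $(P_i)_{i\in S}$ is at most $d^{-2}N^{|S|-1}$.
\end{lemma}

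We call $(P_1,\dots,P_K)$ a \emph{chain} and $Q_K$ its \emph{centre}. Each of these points is uniform in $\TT^d$.

\begin{proof}
Write $\sigma=\sigma_N$. Take independent centred Gaussian vectors $Z_2,\dots,Z_K$ with covariance $\sigma^2I$, and put $\xi_i=|Z_i|^2/\sigma^2$. We condition on the event $\mathcal E$ that
\begin{itemize}
\item[(a)] $d+\sqrt d\le\xi_i\le d+2\sqrt d$ for $2\le i\le K-1$;
\item[(b)] $(K-1)d\le\xi_2+\dots+\xi_K\le(K-1)d+1$;
\item[(c)] $|\langle Z_i,Z_j\rangle|\le d^{-1/3}|Z_i||Z_j|$ for $i\ne j$.
\end{itemize}
Condition (b) implies~\eqref{eq:steps}. By Stirling's formula, for large $d$ the $\chi^2_d$ density is at least $c_Kd^{-1/2}$ within distance $2K\sqrt d$ of $d$. So (a) has probability at least $c_K$, and given (a), condition (b) has probability at least $c_Kd^{-1/2}$. Condition (c) is independent of the lengths, and its probability tends to one because each cosine has mean zero and variance $1/d$. Thus $\PP(\mathcal E)\ge c_Kd^{-1/2}$.

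Let $Z$ be the matrix with rows $Z_2,\dots,Z_K$, and let $e_2,\dots,e_K$ be the standard basis of $\R^{K-1}$. Then $P_i-P_1=a_iZ$, where
\[
a_1=0,\qquad a_i=\tfrac12(e_2+\dots+e_{i-1})+e_i\quad(i\ge2).
\]
Let $S=\{i_0<\dots<i_j\}$ with $j\ge1$. Let $B$ be the matrix with rows $a_{i_1}-a_{i_0},\dots,a_{i_j}-a_{i_0}$, and let $\Pi$ be the orthogonal projection onto its row space. Before conditioning, $BZ$ is Gaussian. Since $(2\pi e\sigma^2)^{-d/2}=Nd^{-3/(K-1)}$, its density at the point $BZ$ equals
\begin{equation}\label{eq:density}
g=\bigl(Nd^{-3/(K-1)}\bigr)^j\,\det(BB^\top)^{-d/2}\exp\Bigl(\frac{jd}2-\frac{\operatorname{tr}(\Pi ZZ^\top)}{2\sigma^2}\Bigr).
\end{equation}
We claim that $g\le d^{-3}N^j$ on $\mathcal E$ when $d$ is large.

Suppose first that $S=\{1,\dots,j+1\}$. Then $\det(BB^\top)=1$ and $\operatorname{tr}(\Pi ZZ^\top)=\sigma^2(\xi_2+\dots+\xi_{j+1})$. If $j+1=K$, the claim follows from (b). If $j+1<K$, then (a) gives $g\le e^{-\sqrt d/2}N^j$.

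Now suppose that $S$ is not of this form. The number $\det(BB^\top)^{1/2}$ is the product, over $l=1,\dots,j$, of the distances from $a_{i_l}$ to the affine hull of $a_{i_0},\dots,a_{i_{l-1}}$. The coordinate $e_{i_l}$ shows that each distance is at least one. The last distance equals one only if $a_{i_j}-e_{i_j}$ lies in the affine hull of $a_{i_0},\dots,a_{i_{j-1}}$. But this vector corresponds to $Q_{i_j-1}$, so it is a convex combination of the affinely independent vectors $a_1,\dots,a_{i_j-1}$ with all coefficients positive. One of these indices is missing from $S$, so the last distance exceeds one. Hence $\det(BB^\top)\ge1+c_K$. On $\mathcal E$ we have $ZZ^\top=\sigma^2d\,(I+O_K(d^{-1/3}))$, so the argument of the exponential in~\eqref{eq:density} is $O_K(d^{2/3})$. Therefore $g\le e^{-c_Kd}N^j$ for large $d$, and the claim follows.

After conditioning, the density of $BZ$ is therefore at most $d^{-3}N^j/\PP(\mathcal E)\le d^{-2}N^j$. For large $N$ all rows of $BZ$ are shorter than $1/2$ by~\eqref{eq:steps}, so the bound remains true on the torus. Finally, $P_{i_0}$ is uniform and independent of $Z$, so the density of $(P_i)_{i\in S}$ has the same bound.
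\end{proof}

The next lemma extracts a chain from a random sample and leaves the rest of the sample independent and uniform. The price is that a point occasionally has to be moved.

\begin{lemma}\label{lm:extraction}
Under the assumptions of Lemma~\ref{lm:chain}, let $\widehat Y\in(\TT^d)^N$ consist of a chain and $N-K$ further independent uniform points, listed in uniformly random order. Then $\widehat Y$ can be coupled with a uniform $Y\in(\TT^d)^N$ so that $\EE\,\#\{i\colon Y_i\ne\widehat Y_i\}\le C_K/d$.
\end{lemma}

\begin{proof}
Let $f$ be the density of the chain. The density $F(y)$ of $\widehat Y$ is the average of $f(y\circ\iota)$ over all injections $\iota\colon\{1,\dots,K\}\to\{1,\dots,N\}$. Suppose that the images of $\iota$ and $\iota'$ have $j$ common elements. Integrating out the other variables turns $\int f(y\circ\iota)f(y\circ\iota')\,dy$ into the integral of a product of two $j$-point marginal densities of $f$. This integral equals one if $j\le1$, and it is at most $d^{-2}N^{j-1}$ if $j\ge2$. The proportion of pairs $(\iota,\iota')$ with $j$ common elements is at most $\binom Kj(K/N)^j$. Hence
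\[
\int F\log F\le\int F^2-1\le\sum_{j=2}^K\binom Kj\Bigl(\frac KN\Bigr)^j\frac{N^{j-1}}{d^2}\le\frac{(K+1)^K}{d^2N}.
\]
It remains to apply Theorem~\ref{th:Marton}.
\end{proof}

We now build the tree. Fix $d\ge\max(3,d_0(K))$ and let $n$ be large. Start with $n$ independent uniform points of $\TT^d$, which we call \emph{active}, and regard each of them as a rooted tree with one vertex. As long as the number $N$ of active points exceeds $n/d$, perform the following round.
\begin{enumerate}
\item Given the list $Y$ of active points, sample $\widehat Y$ and its chain from the coupling of Lemma~\ref{lm:extraction}.
\item For every $i$ with $Y_i\ne\widehat Y_i$, set aside the tree rooted at $Y_i$. The point $\widehat Y_i$ becomes active instead, as a new tree with one vertex.
\item Join the trees rooted at $P_1,\dots,P_K$ by making $Q_i$ the parent of $Q_{i-1}$ and $P_i$ for $i=2,\dots,K$. The centre $Q_K$ replaces $P_1,\dots,P_K$ in the active list.
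\end{enumerate}
The new active list consists of the $N-K$ further points and the centre. These are $N-K+1$ independent uniform points, so Lemma~\ref{lm:extraction} applies again in the next round.

At the end we have a forest whose leaves include all $n$ original points. There are at most $n$ rounds, so the number $M$ of its trees, active or set aside, satisfies
\begin{equation}\label{eq:trees}
\EE M\le C_Kn/d.
\end{equation}
Lift each root to $\R^d$, and lift the children of each $Q_i$ as $Q_i\pm Z_i/2$. This turns the trees into merging trees with at most $n$ steps in total. Each round lowers $N$ by $K-1$, and $\sigma_N$ decreases in $N$. So by~\eqref{eq:steps} the squared lengths of all steps sum to at most
\[
(d+1)\sum_{N=1}^n\sigma_N^2\le\frac{d+1}{1-2/d}\,n\sigma_n^2=:nr^2,
\qquad\text{where}\quad r=\rho\,d^{\,3/((K-1)d)}\bigl(1+O(1/d)\bigr).
\]
Applying Lemma~\ref{lm:merging} with this $r$ to every merging tree, we get $M$ trees with straight edges and total length
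\[
\Lambda\le\frac{\sqrt3}2nr+\frac{\sqrt3}4Mr.
\]
Together they contain a lift of every original point.

To return to the cube, translate everything by an independent uniform vector of $[0,1]^d$. Modulo $\mathbb Z^d$, the translated original points are distributed as $\X_n$. Delete every edge that meets a face of the tiling of $\R^d$ by the integer translates of $[0,1]^d$. An edge $e$ is deleted with probability at most $d|e|$, so the expected number of deleted edges is at most $d\,\EE\Lambda=o(n)$ as $n\to\infty$. Each remaining subtree lies in one cube of the tiling, and we move it to $[0,1]^d$ by an integer translation.

Choose a point in each subtree and connect these points by Lemma~\ref{lm:grid} with $q=\lfloor(n/d)^{1/d}\rfloor$. By~\eqref{eq:trees}, for large $n$ the expected cost of this connection is at most $C_K\sqrt d\,(n/d)^{1-1/d}\le C_Kn\rho/d$. Hence
\[
\EE\LS(\X_n)\le\EE\Lambda+\frac{C_Kn\rho}d\le\frac{\sqrt3}2\,n\rho\,d^{\,3/((K-1)d)}\Bigl(1+\frac{C_K}d\Bigr).
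\]
Letting $n\to\infty$ we obtain
\begin{equation}\label{eq:upper}
\bS(d)\le\frac{\sqrt3}2\sqrt{\frac d{2\pi e}}\Bigl(1+\frac3{K-1}\cdot\frac{\log d}d+\frac{C_K}d\Bigr).
\end{equation}
Since $K$ is arbitrary, \eqref{eq:lower} and~\eqref{eq:upper} give the first formula of Theorem~\ref{th:main}. The second formula follows from Lemma~\ref{lm:MST}, and Corollary~\ref{cor:ratio} follows from Theorem~\ref{th:BHH}.\qed

\section{Proof of Theorem~\ref{th:structure}}\label{sec:structure}

By the Borel--Cantelli lemma, almost surely the conclusion of Lemma~\ref{lm:lower} holds for all large $n$. By Theorem~\ref{th:main}, almost surely $\LS(\X_n)/(n\rho)\to\sqrt3/2+\delta(d)$, where $\delta(d)=o(\frac{\log d}d)$. Regard $\St$ as an immersion of a full topology, as in Section~\ref{sec:top}. For large $n$, Lemma~\ref{lm:lower} gives
\[
\sum_e\Bigl(\sqrt{|e|/\rho}-\sqrt{t^*_e}\Bigr)^2\le C\Bigl(|\delta(d)|+\frac1d\Bigr)n,
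\]
where the sum is over the edges of the full topology. These include all edges of $\St$, with the same values of $t_e^*$. In addition, every terminal that is not a leaf of $\St$ gives an outer edge of length zero, which contributes $1/\sqrt3$. Thus (i) and (ii) hold with $\varepsilon(d)=\sqrt3\,C(|\delta(d)|+1/d)$.\qed

\section{Proof of Theorem~\ref{th:volume}}\label{sec:volume}

We start with (i). Let $L=\LS(\A)$ and $W=k!\vol_k(\conv\A)$, and regard a Steiner tree for $\A$ as an immersion $\varphi$ of a full topology $T$. For any weights $t$, Lemma~\ref{lm:reduction}(ii) gives
\begin{equation}\label{eq:complete}
\Phi(t)=|\Delta_0|+\frac{\sqrt3}2\sum_{v\in V}|\Delta_v|
+\frac{(|\Delta_0|-s_0)^2}{2s_0}+\sum_{v\in V}\frac{\bigl(|\Delta_v|-\frac{\sqrt3}2s_v\bigr)^2+\frac14y_v^2}{2s_v}.
\end{equation}
By Lemma~\ref{lm:reduction}(iii), the vectors $\Delta_v$ span a parallelepiped of volume $W$. The inequality of arithmetic and geometric means and Hadamard's inequality now give
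\begin{equation}\label{eq:chain}
\Phi(t)\ge|\Delta_0|+\frac{\sqrt3}2\sum_{v\in V}|\Delta_v|
\ge k\Bigl(\frac{\sqrt3}2\Bigr)^{1-1/k}\prod_{v\in V_0}|\Delta_v|^{1/k}
\ge k\Bigl(\frac{\sqrt3}2\Bigr)^{1-1/k}W^{1/k}.
\end{equation}
For $t_e=|e|+\eta$, Lemma~\ref{lm:Phi} gives $\Phi(t)\le L+k\eta$. Letting $\eta\to0$ proves (i).

Next we construct $\A_T$. Take $t=t^*$. By Lemma~\ref{lm:reduction}(iii) we can choose $p_0,\dots,p_k\in\R^k$ so that
\begin{equation}\label{eq:orthogonal}
\text{the vectors $\Delta_v$, $v\in V_0$, are orthogonal},\qquad|\Delta_v|=1\quad(v\in V),\qquad|\Delta_0|=\sqrt3/2.
\end{equation}
Branching into a new orthogonal direction at every vertex also underlies the construction of Chung and Gilbert~\cite{CGil}. If a leaf $i$ lies $h$ edges below a vertex $u\neq0$, then by~\eqref{eq:star} the vector $p_i-m_u$ is a sum of $h$ vectors $\pm\Delta_v/2$. Splitting the path from $i$ to $j$ at its highest vertex, we find
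\[
|p_i-p_j|^2=1+\frac{h_{ij}-2}4\quad(i,j\ne0),\qquad|p_i-p_0|^2=\frac34+\frac{h_{i0}-1}4.
\]
So~\eqref{eq:orthogonal} implies~\eqref{eq:distances}. For this set $W=\sqrt3/2$, and the right-hand side of~\eqref{eq:volume} is $k\sqrt3/2$. By~\eqref{eq:sumstar} and~\eqref{eq:star} we also have $\Phi(t^*)=k\sqrt3/2$. Lemma~\ref{lm:Phi} shows that equality holds in~\eqref{eq:volume}.

Conversely, suppose that equality holds for $\A$. Rescale so that $L=k\sqrt3/2$, and let $\varphi$ and $T$ describe an arbitrary Steiner tree for $\A$. Take $t_e=|e|+\eta$ and let $\eta\to0$. All terms of~\eqref{eq:chain} tend to $L$. This forces $|\Delta_0|\to\sqrt3/2$ and $|\Delta_v|\to1$ for $v\in V$. The last two terms of~\eqref{eq:complete} tend to zero and the numbers $s_v$ are bounded, so
\[
s_0\to\frac{\sqrt3}2,\qquad s_v\to\frac2{\sqrt3},\quad y_v\to0\quad(v\in V).
\]
Hence the numbers $x_u,z_u$ tend to their values in~\eqref{eq:star}. Since $t_u=x_u-z_u$, we get $|e|=t^*_e$ for every edge.

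Now take $t=t^*$. Lemma~\ref{lm:Phi} gives $\Phi(t^*)\le L$, so~\eqref{eq:Phi} and all inequalities in~\eqref{eq:chain} are equalities. It follows that~\eqref{eq:orthogonal} holds, and so does~\eqref{eq:distances}. This proves (ii). It also follows that $\varphi$ is the unique minimizer of the energy. The numbers $h_{ij}$ determine $T$: two leaves with $h_{ij}=2$ have a common neighbour, and one can delete them and use induction. So the distances between the terminals determine $T$, and then $\varphi$. This proves (iii).\qed

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
Let $\varphi$ be the Steiner tree for $\A_T$. Let $v\in V$, and let $a$ be the unit direction from the parent of $v$ to $v$. By Lemma~\ref{lm:reduction}(i), $m_v-\varphi(v)=z_va=a/(2\sqrt3)$. The two edges below $v$ point towards $m_{v'}$ and $m_{v''}$, that is, along the vectors
\[
m_v\pm\frac12\Delta_v-\varphi(v)=\frac1{\sqrt3}\Bigl(\frac12a\pm\frac{\sqrt3}2\Delta_v\Bigr).
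\]
Take for $T$ a complete binary tree with an extra leaf attached to its root, and let $\St$ be the Steiner tree for $2\sqrt3\,\A_T$. By the last formula and~\eqref{eq:orthogonal}, halving the outer edges of $\St$ gives the first generations of $\Sigma$. Thus every finite subtree $S$ of $\Sigma$ is contained in such a tree $\St$.

Let $S'$ be a Steiner tree for the vertices of $S$ of degree less than three. The set $(\St\setminus S)\cup S'$ connects the terminals of $\St$ and is not longer than $\St$. By uniqueness it equals $\St$. So $S'$ is a connected subset of $\St$ containing the leaves of $S$, and its minimality gives $S'=S$.
\end{proof}

\section{Open questions}\label{sec:open}

\paragraph{Fewer terminals.}
In Theorem~\ref{th:main} the number of terminals tends to infinity before the dimension does. Take instead $e^{\gamma d}$ uniform points on the unit sphere, and define $\theta\in(0,\pi/2)$ by $\sin\theta=e^{-\gamma}$. A heuristic computation with repeated merging of nearest pairs suggests that the Steiner ratio tends to
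\[
\frac{\sqrt3}{4-2\cos(\theta/2)}.
\]
This would interpolate between the constants of Chung--Gilbert and of Gilbert--Pollak. We have not proved it.

\paragraph{The worst input.}
Let $\alpha(d)$ be the upper limit of $n^{1/d-1}\max\LS(\A)$, where the maximum is over $n$-point subsets of $[0,1]^d$. Clearly $\alpha(d)\ge\bS(d)$. Does $\alpha(d)/\bS(d)$ tend to one?

\paragraph{Full components.}
Fix a large $d$. Does the Steiner tree for $\X_n$ have a full component that contains a positive proportion of the terminals?

\paragraph{The next term.}
Is the error term in the formula for $\bS(d)$ of order $1/d$? All topologies are equally good in Theorem~\ref{th:volume}, so our estimates do not tell which of them occur in a random Steiner tree. The next term may decide this.

\section*{Appendix: proofs of known estimates}

\begin{proof}[Proof of Lemma~\ref{lm:grid}]
Divide $[0,1]^d$ into $q^d$ equal cubes. Their centres can be connected by $q^d-1$ segments of length $1/q$, and every point is within distance $\sqrt d/(2q)$ of a centre.
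\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:MST}]
Let $R_j$ be the distance from $X_{j+1}$ to $\X_j$. Joining each point to the nearest earlier one gives a spanning tree. In any rooted spanning tree, the edge from a point to its parent is at least as long as the distance to its nearest neighbour. Therefore
\[
(n-1)\,\EE R_{n-1}\le\EE\LM(\X_n)\le\sum_{j=1}^{n-1}\EE R_j.
\]
For every $s>0$ we have $\PP(j^{1/d}R_j>s)\to\exp(-\omega_ds^d)$. A ball of radius $a\le\sqrt d$ with centre in the cube covers a part of the cube of volume at least $(a/\sqrt d)^d$, so this probability is at most $\exp(-(s/\sqrt d)^d)$. By dominated convergence, $\EE R_j\sim\Gamma(1+\frac1d)(j\omega_d)^{-1/d}$. Hence
\[
\Gamma\Bigl(1+\frac1d\Bigr)\omega_d^{-1/d}\le\bM(d)\le\frac d{d-1}\,\Gamma\Bigl(1+\frac1d\Bigr)\omega_d^{-1/d}.
\]
Finally, Stirling's formula gives $\omega_d^{-1/d}=\sqrt{\frac d{2\pi e}}\,(\pi d)^{1/(2d)}\bigl(1+O(d^{-2})\bigr)$.
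\end{proof}

\end{document}
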